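# Posted Prices for Servers and Parking in Every Metric Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Selfish agents arrive one at a time in a metric space. Each takes a server that minimizes distance plus price, and prices must be posted before her location is known. We give three main results.

- For k-server, deterministic prices achieve competitive ratio O(k²) in every metric. No bounded ratio was known for k ≥ 3.
- For online matching with n servers, deterministic prices achieve ratio 12n in every metric. This is optimal up to a constant factor, and the previous bound was exponential.
- On trees, prices simulate every online algorithm within a factor of 3. This gives an O(log² n)-competitive scheme for matching and answers a question of Bender, Gilbert, Krishnan and Pruhs.

The prices are averages of replacement costs, which resemble the virtual-competitor pricing of Xi and Yeh.

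## 1. Model and results

### Model

Servers are located in a metric space (V,d). Each round has three steps.

1. Knowing only the past requests and choices, the scheme posts a price p(x) for each available server x.
2. An agent appears at a point r.
3. She takes a server x minimizing d(r,x) + p(x), breaking ties arbitrarily.

The cost of the round is d(r,x). Prices are transfers and do not count as cost. Adding a constant to all prices changes nothing, so they can be made nonnegative.

We consider three problems.

- In **k-server**, the chosen server moves to r and remains available.
- In **k-taxi**, it moves to r and is then carried, at no cost, to the agent's destination.
- In **matching** (parking), it is removed. There are n servers and at most n requests.

A scheme is c-competitive if its cost is at most c·OPT, where OPT is the offline optimum. For k-server and k-taxi we allow the usual additive constant, independent of the requests. Randomized bounds are in expectation against an oblivious adversary.

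An ordinary *online algorithm* sees r and then dictates the server. As usual, we may assume that it moves only that server, since postponing other moves never increases cost.

### Previous work

Cohen, Eden, Fiat and Jeż introduced this model [2]. For k-server they obtained ratio k on the line and ratio 10 for two servers in any metric [2]. They later obtained ratio k on trees [3].

For matching, zero prices give the greedy algorithm, whose ratio is 2ⁿ − 1 [7,8]. Randomized prices achieve O(log Δ) on the line, where Δ is the aspect ratio [2]. Arndt, Ascher and Pruhs improved this to O(log n) [6]. A polylogarithmic ratio is also known for spiders [5].

Bender, Gilbert, Krishnan and Pruhs [4] asked for a polylogarithmic ratio on trees, and the question was still open in [6]. They obtained O(log⁶Δ log² n) on trees for *metrical search*. This is the special case of matching in which some optimal matching has at most one edge of positive length.

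To my knowledge, these are the best previous bounds.

| Problem | Previous posted-price ratio | This paper |
|---|---|---|
| k-server, any metric, k ≥ 3 | no bound | k(2k−1) |
| 2-server, any metric | 10 | 6 |
| k-taxi, any metric | no bound | 2^{O(k)} |
| Matching, any metric | 2ⁿ − 1 | 12n |
| Matching, trees, randomized | polylogarithmic was open | O(log² n) |
| Matching, line | O(log n), randomized | O(log n), deterministic |
| Metrical search, randomized | O(log⁶Δ log² n), trees | O(log² n), any metric |

### New results

A pricing scheme *simulates* an online algorithm B *with loss c* if its cost is at most c times the cost of B. This must hold for every request sequence, every tie-breaking and every outcome of B's random choices. Our simulations use no randomness beyond that of B.

**Theorem 1.** In every metric, every online algorithm with k servers for any of the three problems can be simulated by posted prices with loss 2k−1.

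The work function algorithm for k-server is (2k−1)-competitive [9], and was recently shown to be k-competitive [10]. Theorem 1 therefore gives ratio (2k−1)² from [9] and ratio k(2k−1) from [10]. The deterministic 81^{k−1}-competitive k-taxi algorithm of [11] gives ratio (2k−1)·81^{k−1}.

**Theorem 2.** In every metric, matching has a deterministic, polynomial-time pricing scheme with competitive ratio at most 12n−7.

No deterministic online algorithm beats 2n−1 [7,8]. The optimal deterministic posted-price ratio is therefore Θ(n).

**Theorem 3.** In every tree metric, every online algorithm for any of the three problems can be simulated by posted prices with loss 3. For deterministic simulations, the constant 3 is optimal.

Theorem 3 transfers the following guarantees to posted prices on trees:

- randomized O(log² n) for matching [12];
- deterministic O(log n) for matching on the line [13];
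- randomized O(log² k log N) for k-server on N points [14].

**Theorem 4.** In every metric, metrical search has a randomized O(log² n)-competitive pricing scheme.

### The idea and related work

In the relay game of Xi and Yeh [1, Lemma 1], a provider merges its rivals into one *virtual competitor*. It then charges what that competitor would need to replace it.

We likewise price a server by what it would cost the other servers to cover for it. The demand to be covered is the configuration of an online algorithm running in the background. The right replacement cost depends on the next agent, who is unknown, so we post an average over possible agents. An exchange inequality limits the harm done by the wrong terms of this average.

Replacement costs are also the externality payments of Vickrey, Clarke and Groves. The exchange inequality comes from the lattice structure of assignment duals [15]. Cohen-Addad, Eden, Feldman and Fiat [16] used dynamic prices to remove harmful ties when valuations are known exactly. Tracking a simulated algorithm through a minimum-cost matching is standard, and is used for pricing on the line in [6].

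The new ingredients are the averaging inequality (Lemma 6), the choice of its weights, and the explicit prices on trees.

## 2. Replacement costs

Identify a finite multiset of points with its vector of multiplicities, and write e_u for the indicator vector of u. For a finitely supported vector c whose entries sum to zero, define

$$\|c\|=\max\{\langle f,c\rangle : f:V\to\mathbb R \text{ is 1-Lipschitz}\}.$$

We use the classical Kantorovich–Rubinstein duality: if X and Y are multisets of equal size, then ‖Y−X‖ is the minimum cost of a perfect matching between them.

Run an online algorithm B, the *reference*, on the same requests as the real system. At the start of a round, let X be the multiset of really available servers and Y the multiset available to B. Both are known before the agent arrives, and |X| = |Y|. Put b = Y−X and

$$D(u,v)=\|b-e_u+e_v\|-\|b\| \qquad (u,v\in V).$$

For y ∈ Y and x ∈ X, the first term of D(y,x) is the cost for the competitors of x to cover Y with y removed.

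Fix a minimum-cost perfect matching between Y and X. The server matched to y is called its *partner*.

**Lemma 5.** For all u, v, w ∈ V:

(a) D(u,v) ≤ d(u,v).

(b) D(u,w) ≤ D(u,v) + D(v,w).

(c) If x\* is the partner of y ∈ Y, then D(y,x\*) ≤ −d(y,x\*).

*Proof.* Part (a) is the triangle inequality for ‖·‖. For (c), delete the edge yx\* from the optimal matching.

Part (b) says that

$$\|b-e_u+e_w\|+\|b\|\le\|b-e_u+e_v\|+\|b-e_v+e_w\|.$$

Let f and g attain the two maxima on the left, in that order. Add constants so that f(v) = g(v) = 0. The functions α = min(f,g) and β = max(f,g) are 1-Lipschitz, vanish at v, and satisfy α+β = f+g. Hence the right side is at least

$$
\begin{aligned}
\langle\alpha,b-e_u+e_v\rangle+\langle\beta,b-e_v+e_w\rangle
&=\langle f+g,b\rangle-\alpha(u)+\beta(w)\\
&\ge\langle f+g,b\rangle-f(u)+f(w).
\end{aligned}
$$

The last expression is the left side. ∎

### Accounting

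Suppose that on request r the agent takes x ∈ X and the reference takes y ∈ Y. Define

$$\delta=d(r,y),\qquad G=d(r,x)+D(y,x).$$

In all three problems, b becomes b − e_y + e_x. In matching this is because both servers disappear. In the other two problems both servers end at the same point, so their new positions cancel.

Thus G is the real cost of the round plus the change in ‖b‖. Initially b = 0, and ‖b‖ is never negative. Therefore

$$\text{total real cost}\ \le\ \sum_t G_t. \tag{1}$$

This holds however x is chosen. The cost of the reference is Σ_t δ_t.

## 3. Averaged prices and the proof of Theorem 1

Given a finitely supported probability distribution μ on V, post the prices

$$p_\mu(x)=\sum_v\mu(v)\,D(v,x). \tag{2}$$

**Lemma 6.** Let x minimize d(r,·) + p_μ(·) over X. Let y ∈ Y and δ = d(r,y). Suppose that A ⊆ V has mass a = μ(A) > 0 and that every point of A is within distance ρ of y. Then

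$$G=d(r,x)+D(y,x)\le\Big(\frac2a-1\Big)\delta+2\rho .$$

*Proof.* Let x\* be the partner of y. By Lemma 5(b) and (c), every v satisfies

$$d(r,x^*)+D(v,x^*)\le d(r,x^*)+D(v,y)-d(y,x^*)\le\delta+D(v,y).$$

Average this over μ and use that the agent weakly prefers x to x\*. With

$$h(v)=d(r,x)+D(v,x)-D(v,y),$$

the result is

$$\sum_v\mu(v)h(v)\le\delta. \tag{3}$$

We bound h from below in two ways. For every v, Lemma 5(a) and (b) give D(v,y) ≤ D(v,x) + d(x,y). Hence

$$h(v)\ge d(r,x)-d(x,y)\ge-\delta .$$

For v ∈ A, Lemma 5(b) gives D(v,x) ≥ D(y,x) − D(y,v). Hence

$$h(v)\ge G-D(y,v)-D(v,y)\ge G-2\rho .$$

Substituting both bounds into (3) gives a(G−2ρ) − (1−a)δ ≤ δ. This rearranges to the claim. ∎

**Proof of Theorem 1.** In each round, let μ be uniform over the at most k servers of Y, and post (2). These prices do not depend on the coming request.

Whichever server y the reference then takes, apply Lemma 6 with A = {y}, ρ = 0 and a ≥ 1/k. It gives G ≤ (2k−1)δ. Summing and using (1) proves the theorem. ∎

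## 4. Matching: proof of Theorem 2

Theorem 1 alone gives only O(n²). To save a factor of n, we put more of the mass of μ where the reference can incur a large cost.

### The reference

Let o_t be the minimum cost of matching the first t requests into the original servers, with o_0 = 0. The sequence o_t is nondecreasing and ends at OPT. We use the permutation algorithm of [7,8], and include the proof of the fact behind it.

**Lemma 7.** Let N_{t−1} be an optimal matching of the first t−1 requests. An optimal matching N_t of the first t requests can be obtained from it by flipping one alternating path P_t. This path runs from r_t to a server y_t not covered by N_{t−1}.

*Proof.* Take any optimal matching N of the first t requests, and consider its symmetric difference with N_{t−1}. There r_t has degree one and every earlier request has degree zero or two. So the component of r_t is a path of the stated kind.

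Every other component can be flipped in either matching without changing the set of covered requests. Since both matchings are optimal, the two sides of such a component have equal cost. Flipping all these other components in N gives N_t. ∎

The reference assigns r_t to y_t. Before round t, its available set Y therefore consists of the n−t+1 servers not covered by N_{t−1}.

### The prices

Before round t, give each of the n original servers a weight:

- a server covered by N_{t−1} gets the length of its edge in N_{t−1};
- every other server gets o_{t−1}/n.

The total weight is

$$W_t=o_{t-1}\Big(1+\frac{n-t+1}{n}\Big)\le2o_{t-1}.$$

If o_{t−1} > 0, let μ be the distribution on server locations proportional to these weights. If o_{t−1} = 0, let μ be uniform on Y. Post (2).

The prices depend only on the past. Computing them requires polynomially many minimum-cost matchings.

### Analysis

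Let η_t = o_t − o_{t−1}, and let m_t be the total length of the edges of N_{t−1} on P_t. The other edges of P_t have total length m_t + η_t. Since m_t ≤ o_{t−1}, the length of P_t is

$$L_t=2m_t+\eta_t\le o_{t-1}+o_t .$$

The triangle inequality gives δ_t ≤ L_t. We claim that

$$G_t\le L_t+4W_t+4n\eta_t. \tag{4}$$

Suppose first that o_{t−1} = 0. Then L_t = η_t. Lemma 6 with A = {y_t} gives G_t ≤ (2n−1)η_t, which implies (4).

Now suppose that o_{t−1} > 0, and let A be the set of locations of the servers on P_t. All of them are within distance L_t of y_t. The previously covered servers on P_t have total weight m_t, and y_t has weight o_{t−1}/n. Hence

$$a=\mu(A)\ge\frac{m_t+o_{t-1}/n}{W_t}.$$

Lemma 6 with ρ = L_t gives

$$
\begin{aligned}
G_t&\le L_t+\frac{2L_t}{a}
\le L_t+2W_t\,\frac{2m_t+\eta_t}{m_t+o_{t-1}/n}\\
&\le L_t+2W_t\Big(2+\frac{n\eta_t}{o_{t-1}}\Big)
\le L_t+4W_t+4n\eta_t .
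\end{aligned}
$$

This proves (4).

There are at most n rounds, and o_0 = 0. Therefore

$$\sum_tL_t\le(2n-1)\,\mathrm{OPT},\qquad \sum_t\eta_t=\mathrm{OPT},$$

$$\sum_tW_t\le \mathrm{OPT}\sum_{t=2}^n\Big(1+\frac{n-t+1}{n}\Big)=\frac32(n-1)\,\mathrm{OPT}.$$

By (1) and (4), the real cost is at most

$$\big[(2n-1)+6(n-1)+4n\big]\,\mathrm{OPT}=(12n-7)\,\mathrm{OPT}.\qquad ∎$$

## 5. Trees: proof of Theorem 3

Root the tree at any point. Servers and requests may lie inside edges, so the real line is included. Only finitely many points matter in a round, and subdividing edges does not change the prices defined below. We may therefore treat all these points as vertices of a finite tree.

For an edge j, let ℓ_j be its length and T_j the set of vertices below it. For a zero-sum vector c, write c(T_j) for the sum of its entries over T_j. Then

$$\langle f,c\rangle=\sum_j\big(f(\text{lower end of }j)-f(\text{upper end of }j)\big)\,c(T_j).$$

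The differences can be chosen independently in [−ℓ_j, ℓ_j], so

$$\|c\|=\sum_j\ell_j\,|c(T_j)|. \tag{5}$$

### The prices

Put F_j = b(T_j), which is an integer. With sgn 0 = 0, define

$$\varphi(v)=\sum_{j\text{ on the path from the root to }v}\ell_j\,\operatorname{sgn}F_j .$$

Post the price φ(x) on each server x.

### Analysis

Let z(u,v) be the total length of the edges with F_j = 0 on the path between u and v. The function φ is constant along these edges and has slope ±1 along the others. Hence

$$|\varphi(u)-\varphi(v)|+z(u,v)\le d(u,v). \tag{6}$$

For an integer F and s = ±1, we have |F+s| − |F| = s·sgn F + **1**[F=0]. Applying this to each edge in (5) gives

$$D(u,v)=\varphi(v)-\varphi(u)+z(u,v). \tag{7}$$

Suppose the agent at r takes x and the reference takes y. Let x\* be the partner of y. By (7) and Lemma 5(c), φ(x\*) ≤ φ(y) − d(y,x\*). The agent weakly prefers x to x\*, so

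$$d(r,x)+\varphi(x)-\varphi(y)\le d(r,x^*)-d(y,x^*)\le\delta. \tag{8}$$

By (6), the triangle inequality and (8),

$$z(y,x)\le d(y,x)+\varphi(x)-\varphi(y)\le\delta+d(r,x)+\varphi(x)-\varphi(y)\le2\delta .$$

Adding this to (8) and using (7) gives G ≤ 3δ. By (1), the loss is at most 3.

### Optimality

Consider matching on the line with servers at −1 and +1, and fix a small ε > 0. Let B send a first request at −ε to +1, and a first request at +ε to −1.

By symmetry, assume that the first prices satisfy p(+1) ≥ p(−1). Issue requests at −ε and then at −1. The first agent strictly prefers the server at −1, so the real cost is (1−ε) + 2. The cost of B is 1+ε. The ratio tends to 3 as ε → 0. ∎

## 6. Metrical search: proof of Theorem 4

We simulate any online matching algorithm with loss 5 on search instances. Applying this to the O(log² n)-competitive algorithm of [12] proves the theorem.

**Normalizing the reference.** We may assume that the reference takes a server located at r whenever it has one.

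To see this, given B, define an online algorithm B′ that runs B in the background. It takes a server at r if it can, and otherwise takes the partner of B's choice y. Apply the accounting of Section 2 with B′ as the real system. Lemma 5(a) in the first case and Lemma 5(c) in the second give G ≤ δ. By (1), B′ costs no more than B.

**Structure of a search instance.** Call a request *excess* if, counting it, more requests have arrived at its location than there originally were servers. The optimal matching has at most one positive edge, so at most one request is excess. If there is one, call its location r°. Before it arrives, the reference pays nothing.

Let R be the multiset of requests so far, and U the multiset of servers used by the reference. Once the excess request has been served, we maintain a point q with

$$U=R-e_{r^\circ}+e_q. \tag{9}$$

Initially, q is the location of the server that the reference gave to the excess request. Consider a later request r.

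- If the reference has a server at r, then δ = 0 and (9) persists with the same q.
- Otherwise all servers at r are used. The multiset R + e_r − e_{r°} is contained in the original server multiset, so (9) forces q = r. After the reference takes y, equation (9) holds with q = y.

Thus every later request with δ > 0 arrives at the known point q.

**The prices.** Post zero prices until the excess request has been served. Before that request, all agents take servers at their own locations, so b = 0 and G = 0. For the excess request we have X = Y, so d(r,x) ≤ δ and D(y,x) ≤ d(y,x) ≤ 2δ. Thus G ≤ 3δ.

Afterwards, post (2), where μ puts mass 1/2 on q and spreads mass 1/2 uniformly over Y.

- If δ = 0, Lemma 6 with A = {y} and ρ = 0 gives G ≤ 0.
- If δ > 0, then r = q. Lemma 6 with A = {q}, ρ = δ and a ≥ 1/2 gives G ≤ 5δ.

By (1), the loss is at most 5. ∎

## 7. What remains open

Two questions are not settled here. The optimal deterministic posted-price ratio for k-server lies between k, the lower bound for all online algorithms [17], and k(2k−1). It is also open whether randomized prices achieve a polylogarithmic ratio for full matching in general metrics.

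The one-round inequality G ≤ (2k−1)δ cannot be improved by any deterministic choice of prices. For k ≥ 2, place x₁, y₁, …, x_k, y_k in this order on a circle, with d(x_i,y_i) = 1 and d(y_i,x_{i+1}) = 1+2/k, indices taken modulo k. The matching of each x_i to y_i costs k. Every other perfect matching is either the cyclic shift or has an edge of length at least 3, so it costs at least k+2.

For any prices, some i has p(x_{i+1}) ≤ p(x_i). Place r at distance δ slightly above 1/k from y_i, toward x_{i+1}, and let the reference take y_i. The agent takes some x ≠ x_i, so

$$G\ge d(y_i,x)+D(y_i,x)-\delta\ge2-\delta.$$

Hence G/δ ≥ 2/δ − 1, which tends to 2k−1. A better k-server bound must therefore use a different accounting or, as in Theorem 2, specific properties of the reference.
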